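\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{A Short Proof of the Geometric Hilton Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Wang showed that all Hilton homomorphisms of a wedge of spheres are
computed by certain operations on framed links, the $\tau$-reductions.
We give a short proof of this theorem, in all dimensions and for every
system of basic Whitehead products. It rests on a closed formula for the
underlying $\tau$-construction. The same formula gives Wang's symmetry
relations between linking coefficients, with one suspension fewer.
\vskip 4pt
\noindent{\bf Keywords:} Hilton homomorphisms, framed links, Whitehead
products, linking coefficients.
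\vskip 4pt
\noindent{\bf AMS Classification:} primary 55Q20, 57Q45; secondary 55Q25.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $k_1,\dots,k_r\ge2$ and a manifold $X=X'\times\mathbb R$ of
dimension $m\ge2$, where $X'$ is smooth, connected and has no boundary.
Write $FL_X^{k_1,\dots,k_r}$ for the bordism group of links
$M_1\sqcup\dots\sqcup M_r\subset X\times\mathbb R$ in which $M_l$ is
closed, framed and of codimension $k_l$. The Pontryagin--Thom construction
identifies this group with $[\Sigma X_C,W]$, where $X_C$ is the one point
compactification and $W=S^{k_1}\vee\dots\vee S^{k_r}$. Let $\Gamma$ be a
system of basic Whitehead products $\gamma:S^{q(\gamma)+1}\to W$ in the
inclusions $\iota_1,\dots,\iota_r$. The Hilton--Milnor theorem
\cite{Hi,Mi} says that
\[
 \sum_\gamma\gamma_*:\ \bigoplus_{\gamma\in\Gamma}FL_X^{q(\gamma)+1}
 \longrightarrow FL_X^{k_1,\dots,k_r}
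\]
is an isomorphism. The components $H_\gamma$ of its inverse are the Hilton
homomorphisms. They are the only homomorphisms with
\[
 \text{(a)}\ \ H_\gamma\circ\gamma_*=id,\qquad
 \text{(b)}\ \ H_\gamma\circ\gamma'_*=0\ \text{ for }\gamma'\ne\gamma .
\]

The main theorem of Wang \cite[Theorem 4.6 and Proposition 4.7]{Wa}
obtains every $H_\gamma$ from a sequence of geometric operations on links,
called $\tau$-reductions. Our purpose is to give a short proof of this
theorem, for the same operations. We also prove the other result of that
paper, a family of symmetry relations between linking coefficients
\cite[Theorem 3.1]{Wa}, and desuspend it once. No result of \cite{Wa} is
assumed.

Descriptions of suspended Hopf invariants by framed submanifolds, and the
first symmetry relations, are due to Kervaire \cite{Ke} and to Haefliger
and Steer \cite{HS}. Higher Hopf invariants were treated geometrically by
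Boardman and Steer \cite{BS} and by Koschorke and Sanderson \cite{KS}.
Wang's construction reaches the Hilton homomorphisms themselves, without
suspension.

The reductions, and the plan of following their effect on each basic
product, are Wang's. The proof differs from that of \cite{Wa} in three
places. First, the $\tau$-construction is written as a formula. A single
explicit homotopy then replaces both the bordism argument of
\cite[Theorem 2.1]{Wa} and the lemma on fibre-wise embeddings
\cite[Lemma 2.2]{Wa}, whose proof is omitted there. Second, the links
representing iterated Whitehead products, their Seifert surfaces and their
iterated intersections \cite[Lemma 4.3]{Wa} are not needed. For dimension
reasons only one integer has to be found, and it can be read off the word
$a_1\cdots a_nb\,a_n^{-1}\cdots a_1^{-1}$. Third, one short induction
replaces the three in \cite[4.4, 4.6, 4.7]{Wa}.

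Several of the tools are classical. Defining Hopf invariants by evaluating
loops goes back to Ganea \cite{Ga} and to \cite{BS}. The passage between
commutators and conjugates is familiar from \cite{Mi}, and the recursion in
Lemma~\ref{degree} is a form of James's formula for Hopf invariants
\cite{Ja}. Lemma~\ref{haef} is due to Haefliger \cite{Ha}.

The formula is set up in \S2. The symmetry relations are deduced in \S3.
The main theorem is proved in \S4, which can be read directly after \S2.

\section{The $\tau$-construction}

We recall the construction from \cite{Wa}. Given a link and $i\ne j$,
choose a framed bordism $N\subset X\times\mathbb R\times[0,1]$ from $M_i$
to a manifold separated from $M_j$ by a level $X\times\{t\}$. We may assume
that this manifold lies above $M_j$, since it can be carried round $M_j$
using the factor $\mathbb R$ of $X$. Intersect $N$ transversally with
$M_j\times[0,1]$. Then shrink the interval and lay it along the last
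framing vector of $M_j$. The intersection becomes a framed submanifold
$\tau(M_j,M_i)\subset X\times\mathbb R$ of codimension $k_i+k_j-1$, which
is adjoined to the link as a new component.

Spaces and maps will be based, and $Y,K$ denote compact spaces. Put
$S^1=[0,1]/\{0,1\}$, $\Sigma Y=Y\wedge S^1$, $A_l=S^{k_l-1}$ and
$S_l=\Sigma A_l$. The \emph{component} $f_l$ of a map $f$ into a wedge is
its projection to $S_l$. An \emph{operation} is a map
$[\Sigma Y,W]\to[\Sigma Y,W']$ which is natural in $Y$. An operation
preserves the trivial class. It is additive when $Y$ is a suspension, by
naturality for the pinch map of $Y$. This applies to $Y=X_C=\Sigma X'_C$.

Let $f:\Sigma Y\to W$. Call a homotopy $h_u:Y\times[0,1]\to S_i$
\emph{admissible} if $h_0=f_i$, if $h_u(y,0)=*$, and if
\[
 h_1(y,t')=*\quad\text{whenever } t'\le t \text{ and } f_j(y,t)\ne * .
\]
There is a \emph{canonical} one, $h_u(y,t)=f_i(y,(1-u)t)$. Define
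$\tau_{ji}f:\Sigma Y\to W\vee(A_j\wedge S_i)$ to be equal to $f$ where
$f_j=*$. Where $f(y,t)=b\wedge s\in S_j$, put
\begin{equation}\label{tau}
 \tau_{ji}f(y,t)=
 \begin{cases}
   b\wedge 2s\ \in S_j, & s\le 1/2,\\
   b\wedge h_{2s-1}(y,t)\ \in A_j\wedge S_i, & s\ge 1/2.
 \end{cases}
\end{equation}
This is continuous, because $u\mapsto h_u(y,t)$ is a based loop for all
$(y,t)$ in the closure of $\{f_j\ne*\}$.

\begin{Theorem}\label{basic}
The class of $\tau_{ji}f$ does not depend on $h$, and $\tau_{ji}$ is an
operation with the following properties.
\begin{enumerate}
\item[(i)] Collapsing the new sphere gives back the class of $f$. The new
component depends only on the projection of $f$ to $S_i\vee S_j$.
\item[(ii)] If $g:\Sigma K\to W$ and $g_i\simeq*$, then
$\tau_{ji}(g\circ f)\simeq(\tau_{ji}g)\circ f$ for every map
$f:\Sigma Y\to\Sigma K$.
\item[(iii)] For $Y=X_C$, the operation adjoins $\tau(M_j,M_i)$ to a link.
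\end{enumerate}
\end{Theorem}

\begin{proof}
If $h$ is admissible, so is $h_{cu}(y,(1-c'u)t)$ for all $c,c'\in[0,1]$
with $c=1$ or $c'=1$. Moving $(c,c')$ from $(1,0)$ through $(1,1)$ to
$(0,1)$ deforms $h$ into the canonical homotopy. With the canonical
homotopy, \eqref{tau} is natural in $Y$, takes homotopies to homotopies,
and visibly satisfies (i).

(ii) A null-homotopy $h$ of $g_i$ is admissible for $g$, and $h\circ f$ is
admissible for $g\circ f$. With these choices the two maps are equal.

(iii) Take for $f$ and $h$ the Pontryagin--Thom maps of the link and of
$N$, with $\mathbb R\cong(0,1)$. For thin tubes $h$ is admissible. Since
$N$ is transversal to $M_j\times[0,1]$, we may take each $h_u$ constant on
the fibres of the tube round $M_j$. In this tube $s$ is the coordinate
along the last framing vector. So the preimage under \eqref{tau} of the
centre of $A_j\wedge S_i$ is $N\cap(M_j\times[0,1])$, with the interval
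laid along that vector. It is framed by the other $k_j-1$ vectors of $M_j$
and the framing of $N$. This is $\tau(M_j,M_i)$.
\end{proof}

Another convention for ordering the framing would change the new component
by a fixed orthogonal map of its sphere. This affects none of the arguments
below.

We shall use the standard description of Whitehead products by commutators
\cite[Chapter X]{Wh}. Let $A,B$ be spheres and $q:A\times B\to A\wedge B$
the quotient map. If $a,b\in[\Sigma(A\times B),W]$ are the pull-backs of
$\alpha:\Sigma A\to W$ and $\beta:\Sigma B\to W$, then
\begin{equation}\label{comm}
 (a,b):=aba^{-1}b^{-1}=(\pm[\alpha,\beta])\circ\Sigma q .
\end{equation}
Moreover $\Sigma q$ has a right homotopy inverse.

\section{Symmetry relations between linking coefficients}

Let $K_0\sqcup\dots\sqcup K_r\subset S^{n+1}$ be a smooth link of spheres
of dimensions $1\le p_l\le n-2$. In this section $k_l=n-p_l$,
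$G=S_2\vee\dots\vee S_r$ and $W=S_0\vee S_1\vee G$. The meridians give an
$(n-1)$-connected map from $S_1\vee G$ to the complement of
$K_1\cup\dots\cup K_r$. So $K_0$ defines a linking coefficient
$\lambda_0\in\pi_{p_0}(S_1\vee G)$. In the same way $K_1$ defines
$\lambda_1\in\pi_{p_1}(S_0\vee G)$.

Fix $j_1,\dots,j_c\in\{2,\dots,r\}$, with $c\ge0$ and repetitions allowed.
If $\lambda_0$ or $\lambda_1$ is represented by the framed link
$M\sqcup M_2\sqcup\dots\sqcup M_r$, let $\mu$ assign to it the class of
\[
 \tau(\cdots\tau(\tau(M,M_{j_1}),M_{j_2})\cdots,M_{j_c}).
\]
We need Haefliger's relation between the longitudes (\cite{Ha}, see also
\cite[\S2.1]{CFS}), and recall its proof.

\begin{Lemma}\label{haef}
There are $\Lambda_l\in\pi_{p_l}(W)$ with
$\sum_{l=0}^r\pm[\iota_l,\Lambda_l]=0$, such that collapsing $S_l$ takes
$\Lambda_l$ to $\lambda_l$ for $l=0,1$.
\end{Lemma}

\begin{proof}
Let $T_l$ be the boundary of a tubular neighbourhood of $K_l$. The
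complement of $K_l$ is homotopy equivalent to a meridian, so
$T_l\to K_l\times(S^{n+1}\setminus K_l)$ is a homotopy equivalence. Hence
$T_l$ minus an open disc is equivalent to $S^{p_l}\vee S_l$, and its
boundary is the Whitehead product up to sign.

Join each neighbourhood by a thin tube to one small ball. The exterior $C$
of the union is simply connected, so by Alexander duality the meridians
give $W\simeq C$. The punctured $T_l$ lie in $C$. Let $\Lambda_l$ be the
class of the sphere $S^{p_l}$, which is homotopic to $K_l$ in its tubular
neighbourhood. The boundaries of the punctured $T_l$ together bound a
sphere with $r+1$ holes in $\partial C$. This gives the relation.
\end{proof}

\begin{Theorem}\label{sym}
With $E$ the suspension homomorphism,
\[
 E^{n-p_0}\mu(\lambda_0)=\pm E^{n-p_1}\mu(\lambda_1).
\]
\end{Theorem}

\begin{proof}
For a map $f$ from $\Sigma Y$ to $W$, let $f[y;t,t']$ be the projection to
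$G$ of the path $f(y,\cdot)$ run from time $t$ to time $t'$. It is a loop
if $f(y,t)$ and $f(y,t')$ lie in $S_0\vee S_1$. Let $Q=(\Omega G)_+$. For
$f$ representing $\lambda_0$, the map $f_1(y,t)\wedge f[y;t,0]$ defines
$\hat\lambda_0\in\pi_{p_0}(S_1\wedge Q)$. Define
$\hat\lambda_1\in\pi_{p_1}(S_0\wedge Q)$ likewise.

I. Let $\kappa$ exchange the two spheres and reverse the loop. We claim
that
\begin{equation}\label{univ}
 1_{S_0}\wedge\hat\lambda_0=\pm\,\kappa_*(1_{S_1}\wedge\hat\lambda_1)
 \quad\text{in }\pi_n(S_0\wedge S_1\wedge Q).
\end{equation}
We use the Hopf invariant of \cite{BS} with a path recorded:
\[
 \Theta f(y,t,t')=f_0(y,t)\wedge f_1(y,t')\wedge f[y;t',t],
 \qquad 0\le t\le t'\le1 .
\]
It is constant on the boundary of the triangle, so it gives a natural map
$[\Sigma Y,W]\to[\Sigma^2Y,S_0\wedge S_1\wedge Q]$. This is additive when
$Y$ is a suspension. We compute $\Theta[\iota_l,\Lambda_l]$, assuming
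$p_l\ge2$, since otherwise $\Lambda_l=0$.

By \eqref{comm} we may work on $Y=A_l\times S^{p_l-1}$ with a commutator of
the pull-backs $a,b$ of $\iota_l,\Lambda_l$. Take $b^{-1}aba^{-1}$ if
$l=0$, and $a^{-1}b^{-1}ab$ otherwise. Cut the triangle according to the
letters in which $t$ and $t'$ fall. The map is constant on the cuts, so its
class is the sum of the pieces.

Three pieces have both times in $b^{\pm1}$. Two are triangles, and they
contribute the pull-back of $\Theta(\Lambda_l)+\Theta(-\Lambda_l)=0$. The
third is a square. It factors through the diagonal
$S^{p_l-1}\to S^{p_l-1}\wedge S^{p_l-1}$, which is null-homotopic.

If $l\ge2$, all other pieces are constant. If $l=0$, the only other
non-constant piece has $t$ in $a$ and $t'$ in $b$. It gives
$\pm1_{S_0}\wedge\hat\lambda_0$. If $l=1$, the only one has $t$ in $b^{-1}$
and $t'$ in $a$. Reversing $t$, we see that it gives
$\pm\kappa_*(1_{S_1}\wedge\hat\lambda_1)$. Now Lemma~\ref{haef} yields
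\eqref{univ}.

II. For any sphere $A$ and $j\ge2$ define
\[
 e_j:\Sigma A\wedge Q\to(A\wedge S_j)\wedge Q,\qquad
 x\wedge s\wedge\omega\mapsto x\wedge\omega_j(s)\wedge\omega .
\]
Let $\theta$ apply $e_{j_1},\dots,e_{j_c}$ in turn and then forget
$\omega$. Formula \eqref{tau} with the canonical homotopy gives
$\mu(\lambda_l)=\theta_*\hat\lambda_l$. So $\theta$ takes
$1_{S_l}\wedge\hat\lambda_l$ to $\pm E^{k_l}\mu(\lambda_l)$ for $l=0,1$.

Precomposing $\theta$ with $\kappa$ permutes the coordinates of the first
sphere and inserts the reflection $s\mapsto1-s$ before each $e_j$. Each of
these maps of spheres is homotopic to the identity or to the reflection in
the first coordinate, which commutes with every $e_j$. Thus $\theta\kappa$
is homotopic to $\theta$ followed by a map of degree $\pm1$. Such a map
acts on suspended classes by $\pm1$. Applying $\theta$ to \eqref{univ}
proves the theorem.
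\end{proof}

One further suspension gives \cite[Theorem 3.1]{Wa}. In particular those
relations can always be desuspended, contrary to the expectation at the end
of \cite[\S3]{Wa}.

\section{The $\tau$-reduction}

Choose $w_0$ so that $FL_X^{q(\gamma)+1}=0$ for all products of weight
greater than $w_0$, and discard these products from $\Gamma$.

We first recall Wang's definition. Fix $i\ne j$, and let
$V=W\vee S_{r+1}$ with $k_{r+1}=k_i+k_j-1$. Write
$\ad(\alpha)\beta=[\alpha,\beta]$ and $d_n=k_j+n(k_i-1)$. In
$\pi_{d_n}(V)$ consider
\[
 \gamma_n=\ad(\iota_i)^n\iota_j\quad(n\ge0),\qquad
 \gamma_n^S=\ad(\iota_i)^{n-1}\iota_{r+1}\quad(n\ge1).
\]
Given a link $M_1\sqcup\dots\sqcup M_{r+1}$, let $Z'_1$ be a copy of $M_i$
shifted along the framing, and put
\[
 Z'_l=\tau(M_i,Z'_{l-1}),\qquad Z_n=\tau(M_j,Z'_n).
\]
Let $U_n:[\Sigma Y,V]\to[\Sigma Y,V\vee S^{d_n}]$ be the operation which
adjoins $Z_n$. That is, $U_n$ consists of the pinch map
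$S_i\to S_i\vee S_i$, then $n$ operations \eqref{tau}, and then the
collapse of the spheres belonging to $Z'_1,\dots,Z'_n$. Next embed the link
representing $-\gamma_n+\gamma_n^S$ fibre-wise in a tube round $Z_n$, and
unite its components with the old ones. This is the operation
\[
 \tau^n=(id_V,\,-\gamma_n+\gamma_n^S)_*\circ U_n:\
 [\Sigma Y,V]\longrightarrow[\Sigma Y,V].
\]
It is called $\tau_{ji}^{n+1}$ in \cite{Wa}. There $Z_1$ is taken to be
$\tau(M_j,M_i)$, which is the same because the shift misses $M_j$.

\begin{Definition}
Put $R=\tau^1\circ\tau^2\circ\dots\circ\tau^{w_0-1}$. The $\tau$-reduction
$\tau^R_{ji}$ is the inclusion $[\Sigma Y,W]\to[\Sigma Y,V]$ followed by
$R$.
\end{Definition}

\begin{Lemma}\label{local}
Let $g:\Sigma K\to V$.
\begin{enumerate}
\item[(i)] If $g_j$ is constant, every $\tau^n$ fixes the class of $g$.
\item[(ii)] If $g_i\simeq*$, then $U_n(g\circ f)=U_n(g)\circ f$ and
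$R(g\circ f)=R(g)\circ f$ for all $f:\Sigma Y\to\Sigma K$.
\item[(iii)] If $\alpha,\beta\in\pi_*(V)$ have trivial $i$-th components,
then $R[\alpha,\beta]=[R\alpha,R\beta]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) In this case the last operation \eqref{tau} in $U_n$ changes nothing,
and the earlier steps are undone by the collapse.

(ii) The component belonging to $Z'_l$ is the value of an operation on
$g_i$, so it is null-homotopic. Hence Theorem~\ref{basic}(ii) applies to
every $\tau$-construction in $U_n$. This proves the statement for $U_n$,
and so for $\tau^n$. Since $\gamma_n$ and $\gamma_n^S$ have trivial $i$-th
components, $(\tau^ng)_i\simeq g_i\simeq*$. We can therefore iterate.

(iii) Apply (ii) to the map $g$ on a wedge of two spheres which restricts
to $\alpha$ and $\beta$, with $f$ the Whitehead product of the two
inclusions. By naturality $R(g)$ restricts to $R\alpha$ and $R\beta$.
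\end{proof}

Collapsing $S^{d_n}$ undoes $U_n$. As $V$ is simply connected, wedging on
$S^{d_n}$ leaves $\pi_d(V)$ unchanged for $d<d_n$, and adds a summand
$\mathbb Z\iota$ for $d=d_n$. Therefore
\begin{equation}\label{dim}
 U_n\gamma_l=\gamma_l\quad(l<n),\qquad U_n\gamma_n=\gamma_n+e\,\iota
\end{equation}
for some integer $e$.

\begin{Lemma}\label{degree}
We have $e=\pm1$.
\end{Lemma}

\begin{proof}
Let $P=A_i^n\times A_j$, with points $(x_1,\dots,x_n,y)$, so that
$H_{d_n}(\Sigma P)=\mathbb Z$. For $f\in[\Sigma P,V]$ let $\deg f$ be the
degree of the new component $\Sigma P\to S^{d_n}$ of $U_nf$. On the
subgroup of classes with $f_i\simeq*$ this is a homomorphism, by
Lemma~\ref{local}(ii) applied to the pinch map of $\Sigma P$.

Let $a_1,\dots,a_n,b\in[\Sigma P,V]$ be the pull-backs of
$\iota_i,\dots,\iota_i,\iota_j$ along the projections of $P$. By
\eqref{comm} and naturality,
\[
 \pm e=\deg\,(a_1,(a_2,\dots,(a_n,b)\dots)).
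\]
For $J\subset\{1,\dots,n\}$ let $a_J$ be the product of the $a_k$ with
$k\in J$, in increasing order. Since $(a,v)=(ava^{-1})v^{-1}$, the iterated
commutator is a product of conjugates $a_Jb^{\pm1}a_J^{-1}$, one for each
$J$. If $J$ omits an index, the conjugate is pulled back from a product of
lower dimension, and its degree is $0$. It remains to find the degree of
\[
 a_1\cdots a_n\,b\,a_n^{-1}\cdots a_1^{-1}.
\]

Represent this word by running through its letters in turn, and use the
canonical homotopies. Let $z_l$ be the component belonging to $Z'_l$. We
claim that $z_l$ is constant during $a_1,\dots,a_{l-1}$, and that during
$a_l$, with time parameter $s$, it equals
$\sigma_l(x_1\wedge\dots\wedge x_l\wedge s)$ for a map $\sigma_l$ of
spheres of degree $\pm1$.

This is clear for $l=1$. At every stage the map traverses $S_i$ on an
initial part of the letter $a_k$, and $z_{l-1}=*$ on that part. So by
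\eqref{tau}, during $a_k$ the component $z_l$ is $x_k$ smashed with the
loop traced by $z_{l-1}$ during $a_1\cdots a_{k-1}$. That loop is run from
its end to its start, with a parametrization independent of the point of
$P$. It is constant for $k<l$, and is given by $\sigma_{l-1}$ for $k=l$.
The claim follows.

Finally, the component belonging to $Z_n$ is constant outside the letter
$b$. During $b$ it is $y$ smashed with the loop traced by $z_n$ during
$a_1\cdots a_n$, run backwards. So it is the collapse
$\Sigma P\to\Sigma(A_i^{\wedge n}\wedge A_j)$ followed by a map of degree
$\pm1$.
\end{proof}

As in \cite{Wa}, the framing of $Z_n$ is now oriented so that $e=+1$. By
\eqref{dim}, $\gamma_n$ is fixed by $\tau^l$ for $l>n$, and $\tau^n$ takes
it to $\gamma_n^S$. By Lemma~\ref{local}(i), $\gamma_n^S$ is fixed by all
$\tau^l$. Hence
\begin{equation}\label{ad}
 R\iota_j=\iota_j,\qquad R\gamma_n=\gamma_n^S\quad(1\le n<w_0).
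\end{equation}

We turn to the sequence of reductions. Recall that $\Gamma$ carries a total
order $<$ in which products of smaller weight come first. A product
$[\alpha,\beta]$ is basic when $\alpha,\beta$ are basic, $\alpha<\beta$,
and $\beta'\le\alpha$ in case $\beta=[\beta',\beta'']$. Let $\prec$ be any
total order on $\Gamma$ in which smaller weights come first and
\begin{equation}\label{order}
 \alpha'<\alpha,\quad [\alpha',\beta],[\alpha,\beta]\in\Gamma
 \quad\Longrightarrow\quad[\alpha',\beta]\prec[\alpha,\beta].
\end{equation}
For example, order by weight, then by left factor, then by right factor.

Let $D$ be an initial segment for $\prec$ containing
$\iota_1,\dots,\iota_r$. Put $W_D=\bigvee_{\gamma\in D}S^{q(\gamma)+1}$,
with inclusions $\iota_\gamma$ and projections $p_\gamma$. If
$\delta=[\alpha,\beta]$ is the first product outside $D$, then
$\alpha,\beta\in D$. The $\tau$-reduction with $i=\alpha$ and $j=\beta$
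leads from $W_D$ to $W_{D\cup\{\delta\}}$. Composing all these reductions
gives a homomorphism
\[
 T^R:FL_X^{k_1,\dots,k_r}\longrightarrow[\Sigma X_C,W_\Gamma].
\]
It turns a link into a link with one component for each basic product.

\begin{Theorem}[Wang]\label{main}
For every system $\Gamma$, every order $\prec$ as above and every
$\gamma\in\Gamma$,
\[
 T^R\circ\gamma_*=(\iota_\gamma)_*\qquad\text{and}\qquad
 p_\gamma\circ T^R=H_\gamma .
\]
\end{Theorem}

\begin{proof}
Write each $\gamma\in\Gamma$ as a bracket $\gamma^D$ in the letters
$\iota_\eta$, $\eta\in D$. Namely, $\gamma^D=\iota_\gamma$ if
$\gamma\in D$, and $\gamma^D=[\xi^D,\zeta^D]$ if
$\gamma=[\xi,\zeta]\notin D$. Let $\delta=[\alpha,\beta]$ be the first
product outside $D$, let $D'=D\cup\{\delta\}$, and let $R$ belong to this
step. Note two facts.
\begin{enumerate}
\item[(A)] If $\eta\ne\alpha$, the $\alpha$-component of $\eta^D$ is
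trivial. Indeed $\eta^D$ contains a letter other than $\iota_\alpha$,
because the two factors of a basic product are distinct.
\item[(B)] If $\eta\le\alpha$, then $\iota_\beta$ does not occur in
$\eta^D$. Indeed every subproduct of $\eta$ is at most $\eta$, and
$\eta<\beta$.
\end{enumerate}

We prove $R\gamma^D=\gamma^{D'}$ by induction on the weight of $\gamma$. If
$\iota_\beta$ does not occur in $\gamma^D$, then $\gamma^{D'}=\gamma^D$ and
Lemma~\ref{local}(i) applies. If $\gamma=\beta$, use \eqref{ad}. So let
$\gamma=[\xi,\zeta]\notin D$, with $\iota_\beta$ occurring in $\gamma^D$.
Since $\xi<\zeta$, (B) shows that $\zeta\ne\alpha$. If also
$\xi\ne\alpha$, we are done by (A), Lemma~\ref{local}(iii) and induction.

If $\xi=\alpha$, expand the right factors until one of them lies in $D$:
\[
 \gamma=[\alpha_1,[\alpha_2,\dots,[\alpha_n,\eta]\dots]],\qquad
 \eta\in D,\quad[\alpha_n,\eta]\notin D .
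\]
Here $\alpha=\alpha_1\ge\dots\ge\alpha_n$, as $\gamma$ is basic. By (B) we
must have $\eta=\beta$. If $\alpha_n<\alpha$, then \eqref{order} would put
$[\alpha_n,\beta]$ in $D$. So all $\alpha_k$ equal $\alpha$. Thus
$\gamma^D=\gamma_n$ and $\gamma^{D'}=\gamma_n^S$, and \eqref{ad} completes
the induction.

It follows that $R(\gamma^D\circ f)=\gamma^{D'}\circ f$ for every
$f:\Sigma X_C\to S^{q(\gamma)+1}$. For $\gamma\ne\alpha$ use (A) and
Lemma~\ref{local}(ii), and for $\gamma=\alpha$ use Lemma~\ref{local}(i).
Running through all $D$ gives $T^R(\gamma\circ f)=\iota_\gamma\circ f$.
Hence the homomorphisms $p_\gamma\circ T^R$ satisfy (a) and (b) of \S1.
\end{proof}

When $<$ itself satisfies \eqref{order} and is taken for $\prec$, this is
\cite[Theorem 4.6]{Wa}. The general case is \cite[Proposition 4.7]{Wa}.

\begin{thebibliography}{CFS}

\bibitem[BS]{BS} J.~M. Boardman and B.~Steer, \emph{On Hopf invariants},
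Comment. Math. Helv. 42 (1967), 180--221.

\bibitem[CFS]{CFS} D.~Crowley, S.~C. Ferry and M.~Skopenkov, \emph{The
rational classification of links of codimension $>2$}, arXiv:1106.1455.

\bibitem[Ga]{Ga} T.~Ganea, \emph{A generalization of the homology and
homotopy suspension}, Comment. Math. Helv. 39 (1965), 295--322.

\bibitem[Ha]{Ha} A.~Haefliger, \emph{Enlacements de sph\`eres en
codimension sup\'erieure \`a $2$}, Comment. Math. Helv. 41 (1966), 51--72.

\bibitem[HS]{HS} A.~Haefliger and B.~Steer, \emph{Symmetry of linking
coefficients}, Comment. Math. Helv. 39 (1965), 259--270.

\bibitem[Hi]{Hi} P.~J. Hilton, \emph{On the homotopy groups of the union of
spheres}, J. London Math. Soc. 30 (1955), 154--172.

\bibitem[Ja]{Ja} I.~M. James, \emph{On the suspension triad}, Ann. of Math.
63 (1956), 191--247.

\bibitem[Ke]{Ke} M.~Kervaire, \emph{An interpretation of G.~Whitehead's
generalization of H.~Hopf's invariant}, Ann. of Math. 69 (1959), 345--365.

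\bibitem[KS]{KS} U.~Koschorke and B.~Sanderson, \emph{Self-intersections
and higher Hopf invariants}, Topology 17 (1978), 283--290.

\bibitem[Mi]{Mi} J.~Milnor, \emph{On the construction $FK$}, in: J.~F.
Adams, Algebraic Topology: A Student's Guide, Cambridge University Press,
1972.

\bibitem[Wa]{Wa} J.~Wang, \emph{The geometry of the Hilton splitting},
arXiv:math/0205232.

\bibitem[Wh]{Wh} G.~W. Whitehead, \emph{Elements of Homotopy Theory},
Springer, 1978.

\end{thebibliography}

\end{document}
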